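# Logarithmic corner entanglement from activated scaling in the multicritical disordered Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the random transverse-field Ising model show an area law with a logarithmic corner term at its quantum multicritical point. We prove that, for the strong disorder renormalization group ground state in two dimensions, this behavior follows from a property of the energy gap alone. Suppose that the mean and one higher moment of the logarithmic gap obey activated scaling with an exponent $0<\psi<1$. Then the area law holds, and the corner term is negative and lies between two multiples of $\ln L$. The result covers a broad class of disorder distributions, for squares and for sheared squares. At distance $\delta$ into the paramagnet, along either control parameter, the corner term saturates at order $\ln(1/\delta)$. We also bound it in the paramagnetic phase in every dimension. The scaling of the gap is assumed, and the prefactor of the logarithm is not computed.

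## I. Introduction

Where two lines of quantum phase transitions meet, a quantum multicritical point (QMCP) can form a universality class of its own. The bond-diluted random transverse-field Ising model (RTIM) has such a point, at which the percolation transition [1] joins the field-driven transition. Numerical work with the strong disorder renormalization group (SDRG) [2,3] indicates activated scaling there. The gap of a sample of size $L$ obeys $-\ln\epsilon\sim L^\psi$, with $\psi=0.708(20)$ in $d=2$ and $\psi=0.93(2)$ in $d=3$ [4].

Ground-state entanglement is measured by the entropy $-\mathrm{Tr}\,\rho_A\log_2\rho_A$ of a subsystem $A$. Kovács [5] computed it at the QMCP for two disorder distributions. He found an area law with a corner term $b\ln L$, where $b=-0.0684(4)$ in $d=2$ and $b=0.155(10)$ in $d=3$. The corner term saturates in the paramagnet, so it acts as an entanglement susceptibility. Love and Kovács [6] extended the two-dimensional simulations to sheared squares.

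These findings rest on finite-size extrapolation. At the generic critical point, such data have been read both as a $\ln\ln L$ violation of the area law [7] and as an additive logarithm [8,9]. The analytic argument for the logarithm [9] keeps only two-site clusters and assumes their spatial distribution. The conformal calculation [10] applies to the percolation transition, and Ref. [6] finds that its shape dependence fails at the QMCP.

Here we derive the two-dimensional area law and matching logarithmic bounds on the corner term, at and near the QMCP. We make no assumption about the number, size or shape of the clusters. The only input is activated scaling of the gap. A comparable strategy in classical percolation derives hyperscaling from bounds on crossing probabilities [11].

## II. Model and Methods

We consider
$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i^x\sigma_j^x-\sum_i h_i\sigma_i^z$$
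on a $d$-dimensional torus of even side $L$. Each bond is present with probability $p$. The couplings are i.i.d. and bounded, and $\ln J$ has a density of bounded variation. The fields are $h_i=e^\theta u_i$, with $u_i$ i.i.d., positive and bounded. This class contains the fixed-$h$ and box-$h$ disorder of Ref. [5].

We choose the energy unit so that $J,h\le1$ in the range of $\theta$ considered, and put $\kappa=-\ln J$ and $\beta=-\ln h$. Distances are measured in the maximum norm. The box of radius $r$ around $z$ is $\Lambda_r(z)$, and $\Lambda_r=\Lambda_r(0)$. The positive constants $c,C$ may change from line to line.

The SDRG repeatedly removes the largest term of $\mathcal H$. A coupling $J_{ij}$ fuses two spins into one with field $h_ih_j/J_{ij}$. A field $h_i$ removes a spin and generates couplings $J_{ji}J_{ik}/h_i$. Of two parallel couplings, the larger is kept. The output is a product of GHZ states, one for each removed cluster. The mean entropy $S(A)$ is therefore the mean number of clusters *cut* by $A$, that is, meeting both $A$ and its complement [12]. All our statements concern this state, as in Refs. [5,6].

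*Corner term.* Let $X_i$ be the slab $0\le x_i<L/2$. The geometric method [9] defines
$$S_{\rm cr}=\sum_{\emptyset\ne I\subseteq\{1,\dots,d\}}\left(-\tfrac12\right)^{d-|I|}S\Big(\bigcap_{i\in I}X_i\Big).\tag{1}$$
We write $S=S(\bigcap_iX_i)$. In $d=2$ we also allow a fixed integer shear, replacing $x_1$ by $x_1-nx_2$ modulo $L$.

Put $V_a=L^{-d}\,\mathbb E\sum_G(\operatorname{diam}G)^a$, where the sum runs over clusters. Then
$$S\le CL^{d-1}V_1,\qquad |S_{\rm cr}|\le CV_d.\tag{2}$$
To see this, average over translations of the slabs. A cluster is cut by a given slab for at most $CL^{d-1}\operatorname{diam}G$ translations, which gives the first bound.

If a cluster is not cut by $X_i$, average over the translation that exchanges $X_i$ with its complement and fixes the other slabs. Its contributions to the terms $I$ and $I\cup\{i\}$ of Eq. (1) then cancel. A cluster is cut by all $d$ slabs for at most $C(\operatorname{diam}G)^d$ translations, which gives the second bound.

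In $d=2$, write $X=X_1$ and $Y=X_2$. Translation invariance gives $S(X\cup Y)=S(X\cap Y)$, so
$$-2S_{\rm cr}=S(X)+S(Y)-S(X\cap Y)-S(X\cup Y).$$
A cluster contributes to the right side only if it meets both $X\setminus Y$ and $Y\setminus X$. It then contributes one unit if it misses $X\cap Y$, and one if it misses $(X\cup Y)^c$. These two counts have the same mean. Hence
$$-S_{\rm cr}=\mathbb E\,\#\{G:\ G\text{ meets }X\setminus Y\text{ and }Y\setminus X,\text{ and misses }X\cap Y\}.\tag{3}$$

*The SDRG as a growth process.* We use a continuous-time form of the shortest-path algorithm of Kovács and Iglói [13]. It coincides with the growth phase of the Goemans–Williamson algorithm for prize-collecting Steiner trees [14].

Each site $v$ has a radius $y_v$, initially zero. A present bond $uv$ has *slack* $(2\kappa_{uv}-y_u-y_v)_+$, and is *tight* when its slack is zero. The components of the tight bonds are called *territories*. They evolve as follows:

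- Each territory has a budget $w$, initially $\beta_v$ for the single site $v$. It is *active* while $w>0$.
- An active territory spends its budget at unit rate, and the radii of all its sites grow at unit rate.
- When territories merge, their budgets add.

A site is *alive* at time $t$ if $y_v(t)=t$. Every active territory contains an alive site. Since $\kappa$ has a density, a merger almost surely never coincides with the exhaustion of a budget.

**Lemma 1.** At energy scale $e^{-t}$, the effective spins of the SDRG are the sets of alive sites of the active territories. Their fields are $e^{-(t+w)}$.

*Proof.* Give an effective coupling $\tilde J$ the weight $2(-\ln\tilde J-t)$. We prove, together with the lemma, that the shortest-path distance for these weights equals $d_t(A,B)$, the least total slack of a path between the corresponding territories. Both claims hold at $t=0$.

A field decimation occurs when a budget reaches zero. The weight of each new coupling is the sum of two old weights, and the maximum rule keeps the smaller of two parallel weights. Distances between the remaining spins are therefore unchanged.

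The smallest weight equals the smallest distance. So a coupling decimation occurs exactly when two active territories meet. It identifies two points in both metrics, and the rule $\tilde h=h_ih_j/J_{ij}$ says that budgets add.

During an interval of length $\tau$ with neither event, every weight drops by $2\tau$. Meanwhile every active territory absorbs its ball of radius $\tau$ in the slack metric. Both distances become $\min\sum_i[d_t(A_{i-1},A_i)-2\tau]$, with the minimum over chains of active territories from $A$ to $B$. ∎

Thus sites that are alive in the same territory belong to the same cluster. Let $\Gamma_r$ be the time at which all activity ends in the open box $\Lambda_r$. Up to an additive constant, $\Gamma_r$ is minus the logarithm of the SDRG gap of that box.

**Lemma 2.**

(a) Deleting bonds that have caused no merger by time $t$ changes no radius, budget or territory up to time $t$. In particular, a territory has evolved as it would on its own.

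(b) Add sites or bonds, lower some $\kappa$, or raise some budgets, possibly to infinity. At every time the radii are then no smaller and the territories are coarser. The budget of each new territory is at least the sum of the budgets of the old territories in it.

(c) In (b), a new territory containing no added or modified site or bond is also an old territory, with the same budget and radii.

*Proof.* Part (a) follows from the rules. The claims in (b) hold initially. While they hold, a site in an active old territory is in an active new one. The inequality of radii, and hence the inclusion of tight bonds, therefore persists. A new budget falls at rate at most one, while a positive sum of old budgets falls at rate at least one. Mergers add budgets on both sides, so the budget inequality persists too.

For (c), the old process lies between the process on that territory alone and the new process. These two agree there by (a). ∎

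Call an event *increasing* if it is preserved by adding bonds, strengthening couplings and weakening fields. We use four published facts.

- **(P1)** Increasing events are positively correlated (FKG). The probability that an event occurs $m$ times on disjoint sets of variables is at most the $m$th power of its probability (BK) [15,16].
- **(P2)** For $d=2$ and $p=1/2$, a polygonal annulus of fixed shape contains a dual circuit of missing bonds with probability bounded below, uniformly in its size [15]. By BK, for $p\le1/2$ and fixed $K$, the number of disjoint paths of diameter at least $r$ in $\Lambda_{Kr}$ has an exponential tail, uniformly in $r$.
- **(P3)** Consider a positively associated bond process on $\mathbb Z^2$ that is invariant under the lattice symmetries. If a rectangle is crossed the short way with probability at least $q>0$, it is crossed the long way with probability at least $q'>0$. Here $q'$ depends only on $q$ and the aspect ratio [17].
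- **(P4)** For $d=2$ and each $\varepsilon>0$ there are $a,C$ with the following property. If $p<1/2$ and $r\ge C(1/2-p)^{-a}$, a path joins $\Lambda_r$ to the boundary of $\Lambda_{2r}$ with probability at most $\varepsilon$ [18].

*Confinement.* Run the process on $\Lambda_{2r}$ alone. Let $\mathcal C(r,t)$ be the event that, at time $t$, some path from $\Lambda_r$ to the boundary of $\Lambda_{2r}$ has total slack at most $t$. This event is increasing, and it grows with $t$.

**Lemma 3.** If, in a larger system, a territory at time $t$ meets $\Lambda_r$ and leaves $\Lambda_{2r}$, then $\mathcal C(r,t)$ occurs.

*Proof.* Give infinite budgets to all sites outside $\Lambda_{2r}$, and let $U$ be the union of their territories. By Lemma 2(b), $U$ reaches $\Lambda_r$ by time $t$. By Lemma 2(c), each site evolves as in the isolated box until it joins $U$.

We claim that a site joining $U$ at time $s$ is linked to the boundary, in the isolated box at time $s$, by a path of slack at most $s$. Its territory joins through a bond from some $u\in U$. If $u$ is outside the box, that territory already touches the boundary. Otherwise $u$ joined at a time $s'\le s$, and its radius exceeds that in the isolated box by at most $s-s'$. The joining bond thus has slack at most $s-s'$ in the isolated box. Induction on the order of joining proves the claim. ∎

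Call $\ell$ a *confining length at time $t$* if $\mathbb P(\mathcal C(\ell,t))\le\varepsilon_0$, where $\varepsilon_0$ is a small constant depending only on $d$. Let $D$ be the largest diameter at time $t$ of a territory on the torus that meets a given box of radius $\ell$. Then
$$\mathbb P(D\ge j\ell)\le Ce^{-cj}.\tag{4}$$
Indeed, cover the torus by boxes of radius $\ell$ with bounded overlap. For large $j$, such a territory meets a self-avoiding chain of $cj$ boxes, and by Lemma 3 the event $\mathcal C$ occurs around each. A fixed fraction of these events are independent, and the number of chains is at most $e^{Cj}$. A union bound gives Eq. (4) for small enough $\varepsilon_0$.

**Lemma 4.** For $\Delta>0$ and $t=\Delta r/2$,
$$\mathbb P_{\theta+\Delta}(\mathcal C(r,t))\le\mathbb P_\theta(\Gamma_{2r}>t).$$

*Proof.* Suppose $\mathcal C(r,t)$ occurs at $\theta+\Delta$. Erase loops of the path at the level of territories, and inside each territory route it along the tree of merger bonds. Call the resulting path $\pi$, with ends $u,v$. It has at least $r$ sites. Keep only $\pi$ and the merger trees that it meets. The result is a tree, on which the process is unchanged up to time $t$.

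Let $W$ be the total budget of the territories meeting $\pi$, and $g$ the slack of $\pi$. Let $I$ be the total budget brought into these territories by mergers with territories that avoid $\pi$. Each territory meets $\pi$ in an interval. While it is active, it lowers $W$ at unit rate. At each end of its interval it either lowers $g$, or raises $y_u$ or $y_v$, at unit rate. Hence
$$2W-g-2I+y_u+y_v\quad\text{is constant in time.}\tag{5}$$

Now add $\Delta$ to the initial budget of every site of $\pi$, and mark the new process by primes. The quantity $I$ equals the initial budget off $\pi$, minus what the territories avoiding $\pi$ have spent or still hold. By Lemma 2(c), every primed territory avoiding $\pi$ is also an unprimed one, with the same budget. So $I'\ge I$.

Comparing Eq. (5) for the two processes at time $t$, and using $g\le t$ and $y'\le t$, gives
$$2W'\ge2\Delta r-t-2t>0.$$
The primed process is therefore still active at time $t$. By Lemma 2(b), so is the process on the whole box at $\theta$, where every budget is raised by $\Delta$. ∎

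## III. Results

Our hypothesis in $d=2$ is activated scaling at $p=1/2$ and $\theta=\theta_c$, in the following form.

**(A)** There are $\psi\in(0,1)$, $k>2/\psi$ and $c_1,c_2>0$ such that, for all large $r$,
$$\mathbb E\,\Gamma_r\ge c_1r^\psi,\qquad \mathbb E\,\Gamma_r^k\le c_2r^{k\psi}.$$

For the measured value $\psi=0.708(20)$, it suffices to take $k=3$.

**Theorem 1.** Let $d=2$ and assume (A). Put $\delta=|\theta-\theta_c|+|p-1/2|$ and $\lambda=\min(L,1/\delta)$. For each shear $n$ there are constants $b_-,b_+,C>0$ with the following properties.

(i) If $\theta\ge\theta_c$, $p\le1/2$ and $\delta\le1$, then $S\le CL$ and
$$b_-\ln\lambda-C\ \le\ -S_{\rm cr}\ \le\ b_+\ln\lambda+C.$$
In particular, $-S_{\rm cr}$ is of order $\ln L$ at the QMCP.

(ii) On the whole line $p=1/2$, $\theta\le\theta_c$, we have $-S_{\rm cr}\ge b_-\ln L-C$.

(iii) At the QMCP, the mean mutual information between $\Lambda_r(0)$ and $\Lambda_r((4r,0))$ lies between two positive constants, for all large $r\le L/20$.

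The constants $b_\pm$ depend on the disorder only through $\psi$, $k$ and $c_2/c_1^k$.

**Theorem 2.** For any $d$ and $p$, suppose that $\mathbb E\,\Gamma_r=O(r^\psi)$ at $\theta_0$ for some $\psi\in(0,1)$. Then for every $\theta>\theta_0$ we have $S=O(L^{d-1})$ and $S_{\rm cr}=O(1)$.

We first show that (A) produces extended active territories at every scale. Below, $r$ is a large multiple of 8.

**Lemma 5.** Assume (A). There are constants $K,m$ and times $t_r=c_1(Kr)^\psi/4$ such that the following increasing event $\mathcal A_r(z)$ has probability at least $c$. In the process on $\Lambda_{4Kr}(z)$, at time $t_r$, a territory of budget at least $t_r/m$ contains a tight circuit in $\Lambda_{r/2}(z)$ that surrounds $\Lambda_{r/8}(z)$.

*Proof.* The Paley–Zygmund inequality gives
$$\mathbb P(\Gamma_{Kr}>2t_r)\ge q:=\frac{c_1^2}{4c_2^{2/k}}.$$
Every subset of $\Lambda_{Kr}$ of diameter at most $r$ lies in one of $(2K+1)^2$ boxes of radius $2r$. By Markov's inequality, the probability that one of these boxes, on its own, is active at time $t_r$ is $O(K^{2-k\psi})$. Fix $K$ so that this is below $q/4$.

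By (P2), fix $m$ so that $\Lambda_{Kr}$ has at most $m$ territories of diameter greater than $r$, except with probability $q/4$.

By Lemma 2, with probability at least $q/2$ three things now hold in $\Lambda_{Kr}$ at time $t_r$. Every active territory has diameter greater than $r$. There are at most $m$ of them. Their total budget is at least $t_r$, since activity lasts until $2t_r$. So one of them has budget at least $t_r/m$.

Call a bond *marked* if it is tight at time $t_r$ in the process on the sites within distance $3Kr$ of its midpoint. Marked bonds form an invariant, positively associated process. The territory just found contains a marked path of diameter greater than $r$. This path crosses one of $O(K^2)$ rectangles of size $r/4\times4r$ the short way.

By (P3), such a rectangle is crossed the long way by marked bonds with probability at least $c$. By FKG, any fixed pattern of these crossings has probability bounded below. In particular this holds for a marked circuit in $\Lambda_{r/2}(z)$ around $\Lambda_{r/8}(z)$.

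For at least one of $O(K^2)$ points $z$, the territory meets $\Lambda_{r/8}(z)$ with probability at least $c$. It is too large to fit in $\Lambda_{r/2}(z)$, so it meets every such circuit. FKG, Lemma 2(b) and translation invariance complete the proof. ∎

*Lower bounds in Theorem 1.* Place a corner of $X\cap Y$ at the origin. Fix a simple axis-parallel curve that starts in the sector $X\setminus Y$, ends in $Y\setminus X$, and stays away from $X\cap Y$. Scale it by a large constant times $r$, obtaining a curve $\gamma$ with ends $z_1,z_2$. Choose the constant so that the $10Kr$-neighborhood $U_r$ of $\gamma$ is simply connected and misses $X\cap Y$. Choose it also so that the boxes $\Lambda_{4Kr}(z_i)$ lie in their respective sectors.

At the QMCP, FKG shows that the following occur together with probability at least $c$:

- the events $\mathcal A_r(z_1)$ and $\mathcal A_r(z_2)$;
- a marked path along $\gamma$ from $\Lambda_{r/8}(z_1)$ to $\Lambda_{r/8}(z_2)$.

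In the full system, the path and both circuits then lie in one territory at time $t_r$. That territory contains an alive site near each $z_i$. By Lemma 1, these two sites belong to one cluster.

These events depend only on variables within distance $5Kr$ of $\gamma$. Independently of them, by (P2), a dual circuit of missing bonds surrounds $\gamma$ at distances between $6Kr$ and $10Kr$ with probability at least $c$. The cluster is then trapped in $U_r$, and is counted in Eq. (3).

Let $r$ run through a geometric sequence up to $cL$, sparse enough that the $U_r$ are disjoint. Different scales give different clusters, so $-S_{\rm cr}\ge c\ln L-C$. Lowering $\theta$ only makes the increasing events more likely, which proves (ii).

For $\delta>0$ we use a change of measure, as in Ref. [19]. Consider the event that a dual circuit in $U_r$ encloses a cluster meeting both sectors. It depends on $O(r^2)$ variables and is invariant under a common rescaling of all energies. A change of $\theta$ can therefore be absorbed into a shift of all $\ln J$. That shift and the change of $p$ cost at most $C\delta$ per bond in total variation. The event thus keeps probability at least $c$ for $r\le c\delta^{-1/2}$. This proves the lower bound in (i).

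The upper bound requires that territories cannot spread much farther than $t^{1/\psi}$ by time $t$. If they could, a single path would collect more budget than (A) permits.

**Lemma 6.** Under (A), for all large $t$ and all $R$,
$$\mathbb P(\mathcal C(R,t))\le C\,(t^{1/\psi}/R)^{1-\psi}.$$

*Proof.* Take the smallest admissible $r$ with $t_r\ge2mt$, so that $r$ is of order $t^{1/\psi}$. We may assume $R\ge4Kr$. For $z\in(r/8)\mathbb Z^2$, let $\mathcal C_z$ be the increasing event that some path realizing $\mathcal C(R,t)$ meets $\Lambda_{r/8}(z)$. Every such path meets at least $cR/r$ of these boxes.

Split the grid into a bounded number of classes, within each of which the boxes $\Lambda_{4Kr}(z)$ are disjoint. In one class, $\sum_z\mathbb P(\mathcal C_z)\ge c(R/r)\,\mathbb P(\mathcal C(R,t))$. Let $Z$ count the points of that class at which $\mathcal C_z\cap\mathcal A_r(z)$ occurs. FKG and Lemma 5 give
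$$\mathbb EZ\ge c\,(R/r)\,\mathbb P(\mathcal C(R,t)).\tag{6}$$

Run the process on $\Lambda_{4R}$. At time $t_r$, the territory of each counted circuit has budget at least $2t$ and meets a path of slack at most $t$. It lowers that slack at rate at least one until it contains the path. So by time $t_r+t$ its diameter is at least $R$.

At that time the territory of the circuit still has budget at least $t$ in its own box $\Lambda_{4Kr}(z)$. Apply Lemma 2(b) to the disjoint union of these boxes. The territories of diameter at least $R$ then hold a total budget of at least $tZ$.

Their number has a bounded second moment by (P2), and each budget is at most $\Gamma_{4R}$. The Cauchy–Schwarz inequality and (A) give $t\,\mathbb EZ\le CR^\psi$. Combining this with Eq. (6) proves the lemma. ∎

To count clusters, suppose that $\mathbb E\,\Gamma_r=O(r^\psi)$. Put $\xi=\xi(t)=\lfloor ct^{1/\psi}\rfloor$, with $c$ small enough that $\mathbb P(\Gamma_{2\xi}>t)\le1/2$ for all $t\ge t_0$. Let $\ell=\ell(t)$ be a confining length at time $2t$.

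**Lemma 7.** Assume either that $\ell\le C\xi^\psi$, or that $d=2$, $p\le1/2$ and $\ell\le C\xi$. Then
$$V_1\le C,\qquad V_d\le C+C\sum_t(\ell/\xi)^{d/2},\tag{7}$$
where $t$ runs over the times $2^it_0$ with $\xi(t)\le L/5$.

*Proof.* Let $N_t$ be the number of territories that are active at time $t$ and meet a given box $\Lambda_\xi$. Let $D$ be the largest diameter at time $2t$ of a territory meeting that box. Covering the box by boxes of radius $\ell$ and using Eq. (4) gives $\mathbb ED^{2d}\le C\ell^d\xi^d$.

Next, $\mathbb EN_t^2\le C$. The active territories contained in $\Lambda_{2\xi}$ are, by Lemma 2, disjoint witnesses of $\Gamma_{2\xi}>t$. By BK their number has a geometric tail. The others leave $\Lambda_{2\xi}$. Under the second assumption, their number is controlled by (P2). Under the first, it is at most $|\Lambda_\xi|\,\mathbf 1_{D\ge\xi}$, whose second moment is at most $C\xi^{3d}e^{-c\xi/\ell}\le C$.

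Consider the clusters decimated in $(t,2t]$ that meet the box. Each lies in a single territory at time $2t$, so its diameter is at most $D$. Different clusters occupy different active territories at time $t$, so there are at most $N_t$ of them. By Cauchy–Schwarz, this time interval contributes at most
$$C\xi^{-d}\,(\mathbb ED^{2a})^{1/2}$$
to $V_a$. This is at most $C(\ell/\xi)^{d/2}$ for $a=d$, and at most $C\xi^{1-d}$ for $a=1$. The latter is summable for $d\ge2$, and for $d=1$ the two cases coincide and the sum converges under the first assumption.

Clusters decimated by time $t_0$ contribute a constant, by Eq. (4). At the last time in the sum, $\xi$ is of order $L$. The mean number of clusters surviving that time is therefore bounded, and they also contribute a constant. ∎

*Upper bounds in Theorem 1.* For $\theta\ge\theta_c$ and $p\le1/2$, increasing events are no more likely than at the QMCP. Lemma 6 therefore allows $\ell\le C\xi$. Equations (2) and (7) give $S\le CL$ and $-S_{\rm cr}\le C\ln L+C$.

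If $\Delta=\theta-\theta_c>0$, Lemma 4 and Markov's inequality give the further confining length
$$\ell=C\max\big(t/\Delta,\ \xi_\Delta\big),\qquad \xi_\Delta=\Delta^{-1/(1-\psi)}.\tag{8}$$
For $\xi\ge\xi_\Delta$ this yields $\ell/\xi\le C(\xi_\Delta/\xi)^{1-\psi}$. If $p<1/2$, then (P4) gives the confining length $C(1/2-p)^{-a}$ at all times.

At least one of $\Delta$ and $1/2-p$ is at least $\delta/2$. So the terms of Eq. (7) decay geometrically once $\xi$ exceeds a fixed power of $1/\delta$. There are $O(1+\ln\lambda)$ earlier terms, each bounded. This completes (i).

For (iii), a cluster adds one or two units to the mutual information if it meets both boxes, and nothing otherwise. The construction in the lower bound, with $z_1,z_2$ at the two centers and at a scale smaller by a constant factor, produces such a cluster with probability at least $c$.

Conversely, such a cluster has diameter at least $2r$. In the count of Lemma 7, each time with $\xi\le r$ gives on average at most $C(r/\xi)^2e^{-cr/\xi}$ of them, and these terms have a bounded sum. Clusters decimated by time $t_0$ give at most $Cr^2e^{-cr}$. Those surviving until $\xi$ is of order $r$ give at most $C$.

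Finally, measure time in units of $c_1$. Every constant multiplying a logarithm above then depends only on $\psi$, $k$, $c_2/c_1^k$ and $n$. ∎

*Proof of Theorem 2.* Put $\Delta=\theta-\theta_0$. The bound on $\mathbb E\,\Gamma_r$ also holds at $\theta$, by Lemma 2(b). Equation (8) used only that bound and Lemma 4. It gives $\ell\le C\xi^\psi$, with $C$ depending on $\Delta$. The sum in Eq. (7) converges, and Eq. (2) gives both claims. ∎

## IV. Discussion

In two dimensions, the area law, the logarithmic corner term and its logarithmic saturation in the paramagnet all follow from activated scaling of the gap. They hold at arbitrarily large sizes, for every disorder distribution in our class that satisfies (A), and for every integer shear. A $\ln\ln L$ enhancement of the area law at the QMCP is incompatible with (A). The size-independent mutual information in Theorem 1(iii) is a first result on the non-adjacent subsystems proposed for study in Refs. [5,6].

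The theorems also show that the corner term locates the transition. It is bounded for every $\theta>\theta_c$ and diverges for every $\theta\le\theta_c$. In particular, (A) can hold at only one value of $\theta$. With the exponent $\psi<1$ measured in $d=3$, Theorem 2 gives boundedness on the paramagnetic side there too.

The results have three limitations.

1. Hypothesis (A) is not proved. Reference [4] reports the scaling of the mean and a collapse of the full gap distribution, for periodic samples. We need open boxes and a bound on one higher moment. That bound rules out samples whose lowest excitation typically lives on a vanishing fraction of their linear size.
2. We do not show that $S_{\rm cr}/\ln L$ converges, nor that its limit is universal. We confine it to an interval of negative numbers that depends on the disorder only through the scaling of the gap.
3. We obtain no logarithmic law in $d=3$, because Lemmas 5 and 6 rely on planar paths meeting circuits.

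Proving (A) would make Theorem 1 unconditional. Extending the argument to the generic critical point would require a replacement for the missing-bond circuits, which here both isolate a cluster near a corner and limit the number of large territories.
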